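# Factorization homology of stratified surfaces with arbitrary anomalies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ai, Kong and Zheng proved that the factorization homology of a closed stratified surface is the category of vector spaces when the coefficients are unitary and anomaly-free. We remove the anomaly-free condition in every codimension, together with unitarity, semisimplicity and the restriction to characteristic zero. For any finite coefficient system, we compute the endofunctors of the factorization homology, relative to the transparent objects, by integrating local centralizers. For nondegenerate bulk categories this determines the factorization homology completely. In the semisimple case it then gives a rank formula and a necessary and sufficient condition for the Ai–Kong–Zheng conclusion.

## 1. Introduction

Let $k$ be an algebraically closed field of any characteristic. Let $\Sigma$ be a closed oriented stratified surface in the sense of [AKZ]. We call its cells faces, edges (or walls) and vertices. A *finite coefficient system* $A$ on $\Sigma$ consists of the following labels.

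- Each face $f$ carries a balanced braided finite tensor category $B_f$.
- Each edge $e$, with adjacent faces $l,r$, carries a nonzero finite multitensor category $M_e$ and a braided tensor functor $\phi_e:S_e:=\overline{B_l}\boxtimes B_r\to Z(M_e)$.
- Each vertex $v$ carries a nonzero finite $U_v$-module category $P_v$ with a chosen object. Here $U_v$ is the monoidal category obtained by integrating the other labels over a punctured disc around $v$.

Following [AKZ], call $A$ *anomaly-free* if every $B_f$ is nondegenerate, every $\phi_e$ is an equivalence, and the action identifies every $U_v$ with the category of all endofunctors of $P_v$.

### Previous results

- Ai, Kong and Zheng [AKZ, Theorem 1.1] proved $\int_\Sigma A\simeq\mathrm{Vect}$ for unitary anomaly-free $A$. When there are no walls, they identified the distinguished object with the Reshetikhin–Turaev state space. They left anomalous systems to future work.
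- Wei [We1, We2] extended this to semisimple systems that are anomaly-free relative to one fixed symmetric fusion category.
- For surfaces without defects, semisimplicity has been removed. Nondegenerate finite braided tensor categories are invertible [BJSS], and the distinguished object is related to conformal blocks [BW, Wo]. Kinnear [Ki] and Décoppet [De] proved invertibility relative to the Müger center, the latter for all finite braided tensor categories.
- Ben-Zvi, Brochier and Jordan [BBJ1, BBJ2] described surfaces with one bulk category and marked points by quantum Hamiltonian reduction.
- The Kong–Zheng composition formula for centers [KZ] allows anomalous defects. It gives the special case of the theorem below in which every $B_f$ is $\mathrm{Vect}$.

### New results

Define the *anomaly* of $A$ to be the collection
$$E_f=Z_2(B_f),\qquad C_e=\phi_e(S_e)'\subset Z(M_e),\qquad Q_v=\operatorname{End}_{U_v}(P_v),$$
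together with the natural functors between them described in §3. Here $Z_2$ is the Müger center and a prime denotes a centralizer.

These categories are respectively symmetric, braided and monoidal. Substituting them for $B_f,M_e,P_v$ in the excision formula for $\int_\Sigma A$ gives a monoidal category $\mathfrak Z_\Sigma$. The transparent objects give a symmetric category $\mathcal R$ acting centrally on it. Both are defined in (3.3), using only the anomaly and a cell decomposition refining the stratification.

**Theorem.** *For every finite coefficient system $A$, the category $\int_\Sigma A$ is finite, and there is an $\mathcal R$-linear monoidal equivalence*
$$\mathfrak Z_\Sigma\;\simeq\;\operatorname{End}_{\mathcal R}\Big(\int_\Sigma A\Big).$$

**Corollary A.** *If $A$ is anomaly-free, then $\int_\Sigma A\simeq\mathrm{Vect}$. No semisimplicity or assumption on the characteristic is needed.*

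**Corollary B.** *Suppose every $B_f$ is nondegenerate and every $M_e$ is indecomposable. The $\phi_e$ and $P_v$ are arbitrary. Let $\Gamma$ be the defect graph, with a transparent vertex added on each closed wall, and put*
$$\mathfrak Z_\Gamma=\big(\boxtimes_vQ_v\big)\boxtimes_{\boxtimes_e(C_e\boxtimes C_e^{\rm rev})}\big(\boxtimes_eC_e\big).$$

1. *We have $\operatorname{End}(\int_\Sigma A)\simeq\mathfrak Z_\Gamma\ne0$. For any simple $s\in\mathfrak Z_\Gamma$, the category $\int_\Sigma A$ is equivalent to the full subcategory $\{g\otimes s:g\in\mathfrak Z_\Gamma\}$. Thus it depends only on the abstract graph $\Gamma$ with its anomaly.*

2. *If $\operatorname{char}k=0$ and all labels are semisimple, then $\int_\Sigma A$ is semisimple, and its number of simple objects is*
$$\sum_{x\in\prod_e\operatorname{Irr}C_e}\ \prod_v n_v(x),\qquad n_v(x)=\dim\operatorname{Hom}_{Q_v}\Big(1,\bigotimes_{h\text{ at }v}x_h\Big).$$
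*Here $h$ runs over half-edges. The object $x_h\in Q_v$ is the image of $x_e$ at one end of $e$ and of $x_e^*$ at the other.*

3. *In the situation of (2), $\int_\Sigma A\simeq\mathrm{Vect}$ if and only if every $P_v$ is indecomposable and every labelling $x\neq(1,\dots,1)$ has $n_v(x)=0$ at some vertex.*

**Corollary C.** *Suppose $\operatorname{char}k=0$ and all labels are semisimple. The $B_f$ may be degenerate.*

1. *The anomaly determines $\int_\Sigma A$ up to tensoring with an invertible $\mathcal R$-module.*

2. *Suppose $E_f=\operatorname{Rep}G_f$ for all $f$, and put $G=\prod_fG_f$, the product over the faces of the cell decomposition. Then $\operatorname{Hom}_{\mathfrak Z_\Sigma}(1,\mathcal O(G))$ is the algebra of functions on a finite $G$-set $\Omega$, and*
$$\int_\Sigma A\simeq\bigoplus_{[\omega]\in\Omega/G}\operatorname{Rep}^{\tau_\omega}(G_\omega)$$
*for some classes $\tau_\omega\in H^2(G_\omega,k^\times)$ on the stabilizers.*

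Example 2 in §6 shows that the anomaly cannot determine the classes $\tau_\omega$. Our results concern the category $\int_\Sigma A$. We do not add to the known descriptions of its distinguished object.

The idea that the center should commute with dimensional reduction comes from the boundary–bulk relation of [KWZ, KZ]. The proof below uses two base changes and two Morita equivalences, one of each for the edges and for the faces.

## 2. Conventions and quoted results

We work with locally presentable $k$-linear categories, cocontinuous linear functors and the Deligne–Kelly product, as in [BBJ1]. A *finite* category is the category of modules over a finite-dimensional algebra. Finite categories in the sense of [EGNO] are identified with their ind-completions, as is also done in [AKZ]. Tensor subcategories are full and closed under subquotients. The *image* of a tensor functor consists of all subquotients of its values. We write $L^{\rm en}=L\boxtimes L^{\rm rev}$.

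For a braided category $K$, a *$K$-algebra* is a monoidal category $L$ with a braided functor $K\to Z(L)$. We use the standard calculus of these objects [BJS, §3; KZ]. Whether $K$ or $\overline K$ is meant is determined by the side on which it acts.

**(C1)** If $K$ acts centrally on $L$ and $Y$ from opposite sides, then $L\boxtimes_KY$ is monoidal. A module over it has commuting actions of $L$ and $Y$, with a compatible isomorphism between the two actions of $K$. Module functors must preserve this isomorphism. A braided functor $J\to Z(L)$ that centralizes the image of $K$ makes $L\boxtimes_KY$ a $J$-algebra. Iterated relative products may be formed in either order.

**(C2)** Objects of $Z(L)$ act on all $L$-modules, naturally with respect to module functors. Hence $\operatorname{End}_L(X)$ inherits a central action of $K$. An invertible $L_1$–$L_2$-bimodule $X$ transports a $K$-algebra structure from $L_1$ to $L_2$. Then $X\boxtimes_KY$ is an invertible $(L_1\boxtimes_KY)$–$(L_2\boxtimes_KY)$-bimodule, with inverse $X^{-1}\boxtimes_KY$.

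**(C3)** Let $M$ be a $K$-algebra. The bimodule endofunctors of $M$ are the objects $z\in Z(M)$. Such a $z$ preserves the isomorphisms $\kappa\otimes m\cong m\otimes\kappa$, for $\kappa\in K$, exactly when it centralizes $K$. So the $(M\boxtimes_KM^{\rm rev})$-linear endofunctors of $M$ form the centralizer of $K$ in $Z(M)$.

For $M=B$ braided and $K=\overline B\boxtimes B$, this centralizer is $Z_2(B)$. Indeed, the half-braiding of $z$ must equal both the braiding and the inverse braiding.

We also use the following published results.

- **(F1)** If $M$ is an indecomposable finite multitensor category, then $Z(M)$ is a nondegenerate braided finite tensor category [KZ; EGNO, §8.6; Sh]. Left and right multiplication give $M\boxtimes_{Z(M)}M^{\rm rev}\simeq\operatorname{End}(M)$. This is the composition formula of [KZ, §3.1] for the bimodules ${}_{\rm Vect}M_M$ and ${}_MM_{\rm Vect}$.
- **(F2)** Every tensor subcategory $D$ of a nondegenerate braided finite tensor category satisfies $D''=D$, by the dimension formula [Sh, Theorem 4.9]. Also $Z_2(B_1\boxtimes B_2)=Z_2(B_1)\boxtimes Z_2(B_2)$ [SY, Theorem 4.6].
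- **(F3)** In a finite tensor category, projective objects are injective. Surjective tensor functors between finite tensor categories preserve projectives [EGNO, §6.1].
- **(F4)** An algebra in a finite tensor category has an exact module category if and only if it is a finite product of simple algebras [CSZ]. A nonzero module functor from an indecomposable exact module category to a finite module category is exact and faithful [EGNO, §7.6].
- **(F5)** Let $b$ be an algebra in a monoidal category $T$. For a right $T$-module $X$ we have $X\boxtimes_T\operatorname{RMod}_b(T)\simeq\operatorname{RMod}_b(X)$. For a left $T$-module $X$ we have $\operatorname{Fun}_T(\operatorname{RMod}_b(T),X)\simeq\operatorname{LMod}_b(T)\boxtimes_TX$ [Lu, §4.8.4; BBJ1, §4].

## 3. Excision and the integrated anomaly

Adding transparent edges (labelled $B_f$) and transparent vertices (labelled $M_e$ or $B_f$) does not change $\int_\Sigma A$ [AKZ, §3.2]. It does not change the old $U_v$ either. By (C3), each new cell has the same anomaly as the cell in which it lies. We therefore assume that the stratification is a cell decomposition in which every vertex meets an edge.

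Cut $\Sigma$ into discs around the vertices, bands along the edges, and one disc in each face. The boundary of a vertex disc consists of band ends alternating with arcs, which we call *corners*. The boundary of a face disc consists of band sides alternating with corners.

Calligraphic letters denote Deligne products over cells:

- $\mathcal B,\mathcal E$ are the products of the $B_f,E_f$;
- $\mathcal M,\mathcal S,\mathcal C$ are the products of the $M_e,S_e,C_e$;
- $\mathcal P,\mathcal U,\mathcal Q$ are the products of the $P_v,U_v,Q_v$.

We choose the direction of stacking so that $\mathcal P$ is a right $\mathcal U$-module.

The thickened band ends integrate to $\mathcal M^{\rm en}$, and the thickened band sides to $\mathcal S$. The thickened corners integrate to a category $\mathcal Y$ with one factor $B_f$ for each corner in $f$. The endpoints of these arcs contribute the braided category $\mathcal S^{\rm en}$. Let $\mathcal H$ be the integral over the collars of the face discs. Excision [AFT] gives
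$$\mathcal U=\mathcal Y\boxtimes_{\mathcal S^{\rm en}}\mathcal M^{\rm en},\qquad \mathcal H=\mathcal Y\boxtimes_{\mathcal S^{\rm en}}\mathcal S.\tag{3.1}$$

The bands integrate to $\mathcal M$. On it, $\mathcal M^{\rm en}$ acts by left and right multiplication, and $\mathcal S$ acts through the $\phi_e$. So the region between the vertex discs and the face discs gives the $\mathcal U$–$\mathcal H$-bimodule $\mathcal Y\boxtimes_{\mathcal S^{\rm en}}\mathcal M$. Therefore
$$\int_\Sigma A=\mathcal N\boxtimes_{\mathcal H}\mathcal B,\qquad \mathcal N=\mathcal P\boxtimes_{\mathcal M^{\rm en}}\mathcal M.\tag{3.2}$$
In the action of $\mathcal H$ on $\mathcal N$, the factor $\mathcal Y$ acts on $\mathcal P$ and the factor $\mathcal S$ acts on $\mathcal M$. The balancings enter through the structure maps of $\mathcal Y$. We will not need them explicitly.

**Transparent objects.** Replace each $B_f$ by $E_f$, with the restricted balancing. This gives symmetric categories
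$$\mathcal S_0,\qquad\mathcal Y_0,\qquad\mathcal H_0=\mathcal Y_0\boxtimes_{\mathcal S_0^{\rm en}}\mathcal S_0.$$
Including the collars in the face discs gives a symmetric functor $\mathcal H_0\to\mathcal E$.

The multiplication $E_f\boxtimes B_f\to B_f$ is a balanced braided functor. Integrating it makes $\mathcal H$ an $\mathcal H_0$-algebra and $\mathcal B$ a module over
$$\mathcal H_{\mathcal E}:=\mathcal H\boxtimes_{\mathcal H_0}\mathcal E.$$
Excision is natural and symmetric monoidal in the coefficients. Hence these structures can be computed factor by factor in any decomposition of the collars.

Let $D_e$ and $F_e$ be the images in $Z(M_e)$ of $S_e$ and $E_l\boxtimes E_r$. Write $\mathcal D,\mathcal F$ for their products. Then $C_e=D_e'$ and $F_e\subset C_e\cap D_e\subset Z_2(C_e)$. Put
$$\mathcal J=\mathcal Y_0\boxtimes_{\mathcal S_0^{\rm en}}\mathcal F=\mathcal H_0\boxtimes_{\mathcal S_0}\mathcal F.$$

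**The integrated anomaly.** By (3.1) and (C1), both $\mathcal C^{\rm en}$ and $\mathcal Y_0$ act centrally on $\mathcal U$. By (C2) they act centrally on $\mathcal Q$. They centralize each other, and the balancing in (3.1) identifies their restrictions to $\mathcal S_0^{\rm en}$. These data are products of data at single vertices. We count them, and the functors $E_l\boxtimes E_r\to Z_2(C_e)$, as part of the anomaly.

The functors $\mathcal Y_0\to Z(\mathcal Q)$ and $\mathcal F\to Z_2(\mathcal C)$ now make $\mathcal Q\boxtimes_{\mathcal C^{\rm en}}\mathcal C$ a $\mathcal J$-algebra. Define
$$\begin{aligned}
\mathfrak Z_\Gamma&=\mathcal Q\boxtimes_{\mathcal C^{\rm en}}\mathcal C,\\
\mathfrak Z_\Sigma&=\mathfrak Z_\Gamma\boxtimes_{\mathcal H_0}\mathcal E,\\
\mathcal R&=\mathcal J\boxtimes_{\mathcal H_0}\mathcal E=\mathcal F\boxtimes_{\mathcal S_0}\mathcal E.
\end{aligned}\tag{3.3}$$
Thus $\mathfrak Z_\Sigma$ is an $\mathcal R$-algebra. It is formula (3.2) with $(B_f,M_e,P_v)$ replaced by $(E_f,C_e,Q_v)$.

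## 4. Five lemmas

The first three lemmas are standard monadic arguments. Following [BJS], call a monoidal category *finite cp-rigid* if it is finite and has a compact projective generator with left and right duals. This notion is needed because relative products of non-semisimple tensor categories need not be rigid.

A left $T$-module $P$ is *dualizable* if $\operatorname{Fun}_T(P,-)\simeq P^\vee\boxtimes_T-$ canonically, where $P^\vee=\operatorname{Fun}_T(P,T)$. The same definition applies to right modules. Dualizability is preserved by extension of scalars and by Morita equivalence.

**Lemma 1.** *Let $T$ be finite cp-rigid. Every finite $T$-module is dualizable. If $X$ and $P$ are finite right and left $T$-modules with compact projective generators $x$ and $p$, then $X\boxtimes_TP$ is finite with compact projective generator $x\boxtimes p$. In particular, $L\boxtimes_KY$ is finite cp-rigid whenever $L,K,Y$ are.*

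*Proof.* Let $t$ be a compact projective generator of $T$ with duals. Let $[p,-]:P\to T$ be right adjoint to $-\triangleright p$. For the appropriate dual $t^*$,
$$\operatorname{Hom}(t,[p,-])=\operatorname{Hom}(p,t^*\triangleright-).$$
This functor is cocontinuous, so $[p,-]$ is cocontinuous. It is conservative because $\operatorname{Hom}(1,[p,-])=\operatorname{Hom}(p,-)$.

The map $y\otimes[p,p]\to[p,y\triangleright p]$ is invertible for $y=t$, and hence for all $y$ by cocontinuity. By Barr–Beck, $P\simeq\operatorname{RMod}_b(T)$ with $b=[p,p]$. Dualizability follows from (F5).

Also by (F5), $X\boxtimes_TP=\operatorname{RMod}_b(X)$. The free module $x\triangleleft b$ is a compact projective generator, with endomorphisms $\operatorname{Hom}_X(x,x\triangleleft b)$. Acting by $t$ preserves compact objects, since it has a cocontinuous right adjoint. So $\operatorname{Hom}(t,b)=\operatorname{Hom}(t\triangleright p,p)$ is finite-dimensional, and $b$ is a quotient of some $t^{\oplus n}$. Hence $\operatorname{Hom}_X(x,x\triangleleft b)$ is finite-dimensional.

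For the last assertion, the monoidal functor $L\boxtimes Y\to L\boxtimes_KY$ preserves duals. ∎

**Lemma 2 (base change).** *Let $L,K,Y$ be as in (C1), and let $P$ be a dualizable right $L$-module. Then $P\boxtimes_KY$ is dualizable over $L\boxtimes_KY$, and the factorwise action is a monoidal equivalence*
$$\operatorname{End}_L(P)\boxtimes_KY\simeq\operatorname{End}_{L\boxtimes_KY}(P\boxtimes_KY).$$

*Proof.* We have $P\boxtimes_KY=P\boxtimes_L(L\boxtimes_KY)$. This gives dualizability and identifies the right side with $\operatorname{Fun}_L(P,P\boxtimes_KY)$.

As an $L$-module, $P\boxtimes_KY$ is the colimit of the bar construction $P\boxtimes K^{\boxtimes\bullet}\boxtimes Y$. The functor $\operatorname{Fun}_L(P,-)=-\boxtimes_LP^\vee$ preserves this colimit. It carries the diagram to the bar construction $\operatorname{End}_L(P)\boxtimes K^{\boxtimes\bullet}\boxtimes Y$. ∎

**Lemma 3.** *Let $\phi:S\to D$ be a surjective braided tensor functor between braided finite tensor categories. Let $F$ be the image of $S_0=Z_2(S)$. Then multiplication is a braided equivalence $S\boxtimes_{S_0}F\simeq D$.*

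*Proof.* By (F3), $\phi$ preserves projectives. Every compact projective of $D$ is a subquotient of some $\phi(p)$ with $p$ projective. Being also injective, it is a direct summand. So the right adjoint $\rho$ of $\phi$ is cocontinuous and conservative. Barr–Beck and the projection formula give $D\simeq\operatorname{RMod}_a(S)$, where $a=\rho(1)$.

Let $\varepsilon:\phi(a)\to1$ be the counit. The projection isomorphisms
$$x\otimes a\longrightarrow\rho\phi(x)\longleftarrow a\otimes x$$
are adjoint to $\mathrm{id}\otimes\varepsilon$ and $\varepsilon\otimes\mathrm{id}$. Since $\phi$ is braided and the braiding is natural, both $c_{x,a}$ and $c_{a,x}$ commute with these two isomorphisms. Hence $c_{a,x}c_{x,a}=\mathrm{id}$, and $a\in S_0$.

It follows that the right adjoint of $S_0\to F$ also sends $1$ to the algebra $a$. The first paragraph then gives $F\simeq\operatorname{RMod}_a(S_0)$. By (F5), the braided functor $S\boxtimes_{S_0}F\to D$ is identified with the identity of $\operatorname{RMod}_a(S)$. ∎

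The next lemma is the main local step. For $C=\mathrm{Vect}$ it is the familiar Morita equivalence between $M^{\rm en}$ and $Z(M)$. For $C=Z(M)$ it is essentially (F1). See [DS] for related Morita equivalences.

**Lemma 4.** *Let $M$ be an indecomposable finite multitensor category, and let $C\subset Z(M)$ be a tensor subcategory. Then $M$ is an invertible $(M\boxtimes_CM^{\rm rev})$–$C'$-bimodule.*

*Proof.* Write $Z=Z(M)$ and $T=M\boxtimes_CM^{\rm rev}$. By Lemma 1, $T$ is finite cp-rigid and $M$ is a dualizable $T$-module. By (C3), $M^\vee\boxtimes_TM\simeq C'$.

It remains to show that evaluation $M\boxtimes_{C'}M^\vee\to T$ is an equivalence. It becomes one after applying $\operatorname{Fun}_T(M,-)=M^\vee\boxtimes_T-$. So it suffices to prove that $\operatorname{Fun}_T(M,-)$ reflects equivalences.

*(a) Multiplication $\mu:Z\boxtimes_CZ\to Z$ is exact and faithful.*

The $C^{\rm en}$-module $C$ is exact and indecomposable. So $C=\operatorname{RMod}_a(C^{\rm en})$ with $a=[1,1]$, and $a$ is simple by (F4). Since $C^{\rm en}$ is closed under subobjects in $Z^{\rm en}$, the algebra $a$ is still simple in $Z^{\rm en}$. By (F4) and (F5),
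$$Z\boxtimes_CZ=Z^{\rm en}\boxtimes_{C^{\rm en}}C=\operatorname{RMod}_a(Z^{\rm en})$$
is an exact $Z^{\rm en}$-module. It is indecomposable, because its generator $a$ has endomorphism algebra $\operatorname{Hom}(1,a)=k$. Now apply (F4) to the nonzero module functor $\mu$.

*(b) An adjunction of $T$-modules.*

By (a), $\mu$ has a left adjoint $\lambda$, and the counit $\lambda\mu\to\mathrm{id}$ is an epimorphism. Since $Z$ is rigid, this is an adjunction of $Z$-bimodule functors. Apply $M\boxtimes_Z-\boxtimes_ZM$. We obtain a left adjoint $\Lambda$ to the canonical monoidal functor
$$\Pi:T\longrightarrow\widehat T:=M\boxtimes_ZM^{\rm rev}.$$

The counit $\Lambda\Pi\to\mathrm{id}$ is an epimorphism on pure tensors, by right exactness. Every object is a quotient of a sum of pure tensors, so the counit is always an epimorphism. Consequently every object of $T$ is the cokernel of a map between values of $\Lambda$.

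As $\Pi$ is left $T$-linear, adjunction gives maps $\Lambda(t\triangleright y)\to t\otimes\Lambda(y)$. They are invertible when $t$ has duals, and hence for all $t$ by cocontinuity. So $\Lambda\dashv\Pi$ is an adjunction of left $T$-module functors.

*(c) Descent.*

For a left $T$-module $X$, consider precomposition
$$\Lambda^*:X=\operatorname{Fun}_T(T,X)\longrightarrow\operatorname{Fun}_T(\widehat T,X).$$
It is cocontinuous and has left adjoint $\Pi^*$. It is conservative by (b). Thus $X$ is the category of algebras for the monad $(\Pi\Lambda)^*$ on $\operatorname{Fun}_T(\widehat T,X)$. This description is natural in $X$, so $\operatorname{Fun}_T(\widehat T,-)$ reflects equivalences.

By (F1), $\widehat T\simeq\operatorname{End}(M)=M\boxtimes M^*$ as a left $T$-module, where $M^*=\operatorname{Fun}(M,\mathrm{Vect})$. Therefore
$$\operatorname{Fun}_T(\widehat T,X)\simeq\operatorname{Fun}\big(M^*,\operatorname{Fun}_T(M,X)\big).$$
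Hence $\operatorname{Fun}_T(M,-)$ reflects equivalences too. ∎

The last lemma is a form of Décoppet's relative cofactorizability theorem [De]. It also follows from the two preceding lemmas.

**Lemma 5.** *$\mathcal B$ is an invertible $\mathcal E$-linear $\mathcal H_{\mathcal E}$–$\mathcal E$-bimodule.*

*Proof.* It suffices to treat one face, with label $B$. Put $E=Z_2(B)$ and $S=\overline B\boxtimes B$. Cut the collar into two arcs, using the framing of the disc. Its integral becomes $B\boxtimes_SB^{\rm rev}$, acting on $B$ by left and right multiplication [BJSS, §2].

Likewise $\mathcal H_0=E\boxtimes_{E\boxtimes E}E$, and its map to $E=E\boxtimes_EE$ is the canonical one. Performing the base change factor by factor gives
$$\mathcal H_{\mathcal E}\simeq B\boxtimes_{S\boxtimes_{E\boxtimes E}E}B^{\rm rev}.$$

By (F2), $Z_2(S)=E\boxtimes E$, and its image in $Z(B)$ is $E$. So Lemma 3 identifies $S\boxtimes_{E\boxtimes E}E$ with the image of $S$ in $Z(B)$. The centralizer of this image is $E$, by (C3). Lemma 4 now gives invertibility. Both actions of $E$ on $B$ are multiplication, so the bimodule is $E$-linear. ∎

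## 5. Proof of the theorem

By (3.1) and Lemma 1, $\mathcal U$ and $\mathcal H$ are finite cp-rigid, and $\mathcal P$ is dualizable over $\mathcal U$. By (3.2) and Lemma 1, $\int_\Sigma A$ is finite.

**Step 1: base change along the edges.** Put
$$\mathcal T=\mathcal M^{\rm en}\boxtimes_{\mathcal C^{\rm en}}\mathcal C=\mathcal M\boxtimes_{\mathcal C}\mathcal M^{\rm rev}.$$
The actions of $\mathcal S^{\rm en}$ and $\mathcal C^{\rm en}$ on $\mathcal M^{\rm en}$ centralize each other. So (3.1) gives
$$\mathcal U_1:=\mathcal U\boxtimes_{\mathcal C^{\rm en}}\mathcal C\simeq\mathcal Y\boxtimes_{\mathcal S^{\rm en}}\mathcal T.$$
By Lemma 2, $\mathcal P_1=\mathcal P\boxtimes_{\mathcal U}\mathcal U_1$ is a dualizable $\mathcal U_1$-module, and
$$\operatorname{End}_{\mathcal U_1}(\mathcal P_1)\simeq\mathcal Q\boxtimes_{\mathcal C^{\rm en}}\mathcal C=\mathfrak Z_\Gamma.$$

**Step 2: Morita equivalence across the bands.** If $M_e$ is indecomposable, then $C_e'=D_e''=D_e$ by (F1) and (F2). In general $Z(M_e)$, $C_e$, $D_e$, $F_e$ and $M_e\boxtimes_{C_e}M_e^{\rm rev}$ all split over the indecomposable summands of $M_e$. Applying Lemmas 4 and 3 to each summand gives two facts:

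- $\mathcal M$ is an invertible $\mathcal T$–$\mathcal D$-bimodule;
- $\mathcal D\simeq\mathcal S\boxtimes_{\mathcal S_0}\mathcal F$ as braided categories under $\mathcal S$.

The central action of $\mathcal S^{\rm en}$ transported from $\mathcal T$ to $\mathcal D$ is given by $\mathcal S\to\mathcal D$, with the braiding on one factor and the inverse braiding on the other. So the second equivalence is one of $\mathcal S^{\rm en}$-algebras.

By (C2), $\mathcal Y\boxtimes_{\mathcal S^{\rm en}}\mathcal M$ is an invertible bimodule between $\mathcal U_1$ and
$$\mathcal H_1:=\mathcal Y\boxtimes_{\mathcal S^{\rm en}}\mathcal D\simeq\mathcal H\boxtimes_{\mathcal S_0}\mathcal F\simeq\mathcal H\boxtimes_{\mathcal H_0}\mathcal J.\tag{5.1}$$
This Morita equivalence carries $\mathcal P_1$ to
$$\mathcal P\boxtimes_{\mathcal U}(\mathcal Y\boxtimes_{\mathcal S^{\rm en}}\mathcal M)=\mathcal N.$$
The resulting $\mathcal H_1$-action extends the $\mathcal H$-action in (3.2). Thus $\mathcal N$ is dualizable over $\mathcal H_1$, and
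$$\mathfrak Z_\Gamma\simeq\operatorname{End}_{\mathcal H_1}(\mathcal N),\qquad q\boxtimes c\longmapsto\big(p\boxtimes m\mapsto q(p)\boxtimes(c\otimes m)\big).\tag{5.2}$$

We check that (5.2) is an equivalence of $\mathcal J$-algebras. On the right side, $y\in\mathcal Y_0$ acts on the factor $\mathcal P$ by its image in $Z(\mathcal Q)$. An object of $\mathcal F$ acts on the factor $\mathcal M$ by its image in $Z_2(\mathcal C)$. The two actions are identified along $\mathcal S_0^{\rm en}$ by the balancing of $\mathcal P\boxtimes_{\mathcal M^{\rm en}}\mathcal M$. The functor (5.2) sends the balancing of $\mathcal Q\boxtimes_{\mathcal C^{\rm en}}\mathcal C$ to this same balancing. So the structure agrees with the one defined in §3.

**Step 3: base change along the faces.** Put $\mathcal N_2=\mathcal N\boxtimes_{\mathcal H_0}\mathcal E$ and $\mathcal H_2=\mathcal H_1\boxtimes_{\mathcal H_0}\mathcal E$. Lemma 2 and (5.2) give an equivalence of $\mathcal R$-algebras
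$$\mathfrak Z_\Sigma\simeq\operatorname{End}_{\mathcal H_2}(\mathcal N_2).\tag{5.3}$$
By (5.1) and (3.3),
$$\mathcal H_2\simeq\mathcal H\boxtimes_{\mathcal H_0}\mathcal R\simeq\mathcal H_{\mathcal E}\boxtimes_{\mathcal E}\mathcal R.$$

**Step 4: Morita equivalence across the faces.** By Lemma 5 and (C2), $\mathcal B\boxtimes_{\mathcal E}\mathcal R$ is an invertible $\mathcal R$-linear $\mathcal H_2$–$\mathcal R$-bimodule. As a left module it is $\mathcal H_2\boxtimes_{\mathcal H_{\mathcal E}}\mathcal B$. Hence it carries $\mathcal N_2$ to
$$\mathcal N_2\boxtimes_{\mathcal H_{\mathcal E}}\mathcal B\simeq\mathcal N\boxtimes_{\mathcal H}\mathcal B=\int_\Sigma A.$$
Here $\mathcal R$ acts by inserting objects of $\mathcal F$ on the edges and objects of $\mathcal E$ in the faces. Morita equivalences preserve endomorphism categories, so (5.3) becomes
$$\mathfrak Z_\Sigma\simeq\operatorname{End}_{\mathcal R}\Big(\int_\Sigma A\Big).\qquad∎$$

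## 6. The corollaries

Write $\mathcal X=\int_\Sigma A$. In characteristic zero, relative products of finite semisimple modules over multifusion categories are semisimple [ENO1, ENO2]. A semisimple finite cp-rigid category is multifusion. So if $\operatorname{char}k=0$ and all labels are semisimple, then $\mathcal H$ and $\mathcal R$ are multifusion and $\mathcal X$ is semisimple.

**Proof of Corollary A.** We have $E_f=\mathrm{Vect}$ and $C_e\simeq Z_2(S_e)=\mathrm{Vect}$.

A nonzero finite category $P$ is dualizable and has $\mathrm{Vect}$ as a retract, through a simple object and its projective cover. So $P$ is a Morita equivalence between $\operatorname{End}(P)$ and $\mathrm{Vect}$. This gives $Q_v=\mathrm{Vect}$. The cells added in §3 also have trivial anomaly.

The theorem now gives $\operatorname{End}(\mathcal X)\simeq\mathrm{Vect}$. Write $\mathcal X=\operatorname{Mod}R$ with $R$ finite-dimensional. Then $R\otimes R^{\rm op}$ is a matrix algebra. So $R$ is simple and $\mathcal X\simeq\mathrm{Vect}$. ∎

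**Proof of Corollary B.** Here $\mathcal E$, $\mathcal H_0$, $\mathcal F$ and $\mathcal R$ are all $\mathrm{Vect}$. Cells added inside faces have trivial anomaly and contribute nothing to $\mathfrak Z_\Gamma$. The theorem gives $\operatorname{End}(\mathcal X)\simeq\mathfrak Z_\Gamma$.

Write $\mathcal C=\operatorname{RMod}_a(\mathcal C^{\rm en})$ with $a=[1,1]$, and let $\psi:\mathcal C^{\rm en}\to\mathcal Q$ be the structure functor. By (F5), $\mathfrak Z_\Gamma=\operatorname{RMod}_{\psi(a)}(\mathcal Q)$, and its unit is the free module $\psi(a)$. This is nonzero, because $\psi$ preserves the epimorphism $a^*\otimes a\to1$.

(1) A simple object of $\operatorname{End}(\mathcal X)=\mathcal X\boxtimes\mathcal X^*$ has the form $s=x_0\boxtimes y_0$ with both factors simple. We have $g\otimes s=g(x_0)\boxtimes y_0$. Every $x\in\mathcal X$ occurs as $g(x_0)$: take $g=x\otimes_k\operatorname{Hom}(p_0,-)$, where $p_0$ is the projective cover of $x_0$. Finally, $x\mapsto x\boxtimes y_0$ is fully faithful because $\operatorname{End}(y_0)=k$.

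(2) Taking endomorphisms of the unit gives
$$\operatorname{End}(\mathrm{id}_{\mathcal X})\cong\operatorname{Hom}_{\mathcal Q}(1,\psi(a)).$$
In the semisimple case, the dimension of the left side is the number of simple objects of $\mathcal X$. Also $a=\bigoplus_{x\in\operatorname{Irr}\mathcal C}x^*\boxtimes x$. Expanding the right side over the vertices gives the formula.

(3) All terms in the formula are nonnegative integers. For the trivial labelling, $n_v=\dim\operatorname{End}_{Q_v}(1)$ is the number of indecomposable summands of $P_v$. So the sum equals $1$ exactly under the stated conditions. ∎

**Proof of Corollary C.** (1) Split $\mathcal R$ into symmetric fusion categories $\mathcal R_i$, and split $\mathcal X$ and $\mathfrak Z_\Sigma$ accordingly. By the theorem, $\mathcal X_i\neq0$ exactly when $\mathfrak Z_{\Sigma,i}\ne0$. In that case $\mathcal X_i$ is an invertible $\mathcal R_i$-linear $\mathfrak Z_{\Sigma,i}$–$\mathcal R_i$-bimodule [EGNO, §7.12; ENO2, §4].

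Let $\mathcal X^\dagger$ come from another such system with the same anomaly. Then
$$\mathcal L_i=\mathcal X_i^{-1}\boxtimes_{\mathfrak Z_{\Sigma,i}}\mathcal X^\dagger_i$$
is an invertible $\mathcal R_i$-module, and $\mathcal X_i^\dagger\simeq\mathcal X_i\boxtimes_{\mathcal R_i}\mathcal L_i$. On the remaining components take $\mathcal L_i=\mathcal R_i$.

(2) Let a tilde denote base change along the fiber functor $\mathcal E=\operatorname{Rep}G\to\mathrm{Vect}=\operatorname{RMod}_{\mathcal O(G)}(\mathcal E)$.

Every simple object of $\mathcal F$ is a summand of an object coming from $\mathcal S_0$. So the symmetric multifusion category $\widetilde{\mathcal R}=\mathcal F\boxtimes_{\mathcal S_0}\mathrm{Vect}$ is generated by its unit. It is therefore a finite sum of copies of $\mathrm{Vect}$. The theorem and Lemma 2 give a $G$-equivariant monoidal equivalence
$$\widetilde{\mathfrak Z}_\Sigma\simeq\operatorname{End}_{\widetilde{\mathcal R}}(\widetilde{\mathcal X})=\bigoplus_j\operatorname{End}(\widetilde{\mathcal X}_j).$$

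Taking endomorphisms of the unit identifies $\operatorname{Hom}_{\mathfrak Z_\Sigma}(1,\mathcal O(G))$ with the functions on $\Omega=\operatorname{Irr}\widetilde{\mathcal X}$. Finally, $\mathcal X$ is the equivariantization $\widetilde{\mathcal X}^G$ [DGNO, §4]. Each orbit of simple objects contributes the projective representations of its stabilizer, for the cocycle by which that stabilizer acts. ∎

**Example 1 (the anomaly-free condition is not necessary).** Label all faces by $\mathrm{Vect}$. Take one edge labelled $\mathrm{Vect}_G$, for a finite group $G\neq1$. Label its two ends by the modules $\mathrm{Vect}_G$ and $\mathrm{Vect}$. The edge and both vertices are anomalous, but
$$\int_\Sigma A=\mathrm{Vect}_G\boxtimes_{\mathrm{Vect}_G}\mathrm{Vect}=\mathrm{Vect}.$$

**Example 2 (the ambiguity in Corollary C occurs).** Let $k=\mathbb C$. Label the sphere by $\operatorname{Rep}G$ and mark one vertex. Then $U_v$ is the category of conjugation-equivariant vector bundles on $G$, with the pointwise tensor product. It has $\operatorname{Rep}G$ as the direct factor over $1\in G$.

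Let $U_v$ act on $P_v=\operatorname{Rep}^\tau(G)$ through this factor. Since $P_v$ is an invertible $\operatorname{Rep}G$-module, the structure functor $\operatorname{Rep}G\to Q_v$ is an equivalence. So the anomaly is independent of $\tau$. However,
$$\int_{S^2}A=P_v\boxtimes_{U_v}\operatorname{Rep}G=\operatorname{Rep}^\tau(G).$$
For $G=(\mathbb Z/2)^2$, this has four simple objects when $\tau$ is trivial and one otherwise.
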